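# Recovering the population polytope when the admixing distribution is unknown

Claude

*Autonomous unpublished manuscript*

**Abstract.** An admixture model, or topic model, generates $m$ documents of $n$ words each from latent frequency vectors scattered in a convex polytope. Existing posterior contraction theory takes the law of these vectors to be Dirichlet, or otherwise known. We assume only that it is $\alpha$-regular at the boundary. We determine the minimax Hausdorff risk for the polytope, up to constants, for every $m$ and $n$. We then show when latent Dirichlet allocation, which is now misspecified, still finds the true topics. If all its Dirichlet parameters are at most one, the posterior contracts to the true topics for every regular law with a polynomial margin at the boundary. For densities bounded above and below, its rate is minimax up to logarithms. If one parameter exceeds one, the posterior is inconsistent for every such density.

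## 1. Introduction

Admixture models were introduced for population genetics by Pritchard, Stephens and Donnelly [20], and for text by Blei, Ng and Jordan [6] under the name latent Dirichlet allocation (LDA). There are $k$ topics $\theta_1,\dots,\theta_k$, each a probability vector on $d+1$ words. Each of $m$ documents has its own mixing proportions $\beta$, and its $n$ words are drawn from $\eta=\sum_j\beta_j\theta_j$. The object of interest is the *population polytope* $G=\operatorname{conv}(\theta_1,\dots,\theta_k)$. The law of $\eta$, called the admixing distribution, is a nuisance.

Nguyen [18] began the study of posterior contraction for $G$. He considered known admixing distributions whose mass near the boundary is bounded below with an exponent $\alpha$. For $p$-dimensional polytopes he obtained the rate
$$\Big[\frac{\log m}{m}+\frac{\log n}{n}+\frac{\log n}{m}\Big]^{1/(2(p+\alpha))},$$
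with $p$ replaced by $1$ when the number of vertices is known. His minimax lower bounds have different exponents, involving $\lfloor k/2\rfloor\wedge d$. He left open this gap, the real role of $n$, and the treatment of unknown parameters in the admixing distribution.

Later work has mostly added structure. One line uses the algebra of the Dirichlet distribution, under which documents of bounded length suffice [1, 10, 23]; see also [19, 21]. Another assumes anchor words [2, 3, 15]. The Dirichlet law, however, is chosen for convenience and often fits poorly [5], and Do et al. [10] name their reliance on it as a limitation.

Without either assumption, the closest result is that of Chen, He, Yang and Liang [9]. They maximize the LDA likelihood with all Dirichlet parameters equal to one, relate this to volume minimization (see also [13, 14]), and obtain an error of order $\sqrt{\log(m\vee n)/n}$. Their "sufficiently scattered" condition differs from ours and needs no mass near the vertices. They examine other Dirichlet parameters numerically.

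This paper answers two questions. How well can $G$ be learned when the admixing distribution is unknown? And does LDA learn it when the Dirichlet assumption is false?

### Overview of results

Theorem 1 shows that the minimax risk over $\alpha$-regular laws on $p$-dimensional polytopes with at most $k$ vertices has exact order
$$m^{-1/(q+\alpha)}+\frac{\log^2(m\wedge n)}{\sqrt n\,(n\wedge\log m)^{3/2}},\qquad q=p\wedge(k-p).$$
No relation between $m$ and $n$ is imposed. Once $m$ passes roughly $n^{(q+\alpha)/2}$, further documents help only logarithmically. No number of documents brings the risk below order $(\log n/n)^2$.

Theorem 2 concerns the ordinary LDA posterior with Dirichlet parameter $\gamma$. If $\max_j\gamma_j\le1$, it contracts to the true polytope although the model is wrong. For bounded densities the rate is $m^{-1/(1+\alpha)}+n^{-1/(2+\alpha)}$, up to logarithms, and neither exponent can be improved. If $\max_j\gamma_j>1$, the posterior is inconsistent for every $0$-regular law.

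### Method of proofs and tools

The exponent $q$ comes from counting the vertices that can lie off a facet. The dependence on $n$ is found with Chebyshev polynomials. We split each document into blocks, so that polynomials in a steep sigmoid function of $\eta$ have bounded unbiased estimators. A dual construction matches moments along rays.

The use of Chebyshev polynomials and moment matching follows [17, 24], and [22] for binomial mixtures. Reducing a convex support to one-dimensional endpoints follows [8], which builds on [11]. Those two papers treat Gaussian noise of fixed variance.

A misspecified posterior typically concentrates near a Kullback–Leibler minimizer [16], and the difficulty is to locate it. We do so with an inequality for stochastic matrices. It says that when $\gamma_j\le1$ for all $j$, enlarging a simplex always lowers the Dirichlet likelihood of points inside it, provided the topics are suitably labelled.

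Section 2 states the results. Sections 3 and 4 contain the geometric and likelihood lemmas, and Section 5 proves the theorems. The geometric lemmas are proved in the Appendix.

### Notations

$\Delta^d\subset\mathbb R^{d+1}$ is the probability simplex, whose diameter is less than 2. $B(x,t)$ is a closed Euclidean ball. The relative boundary, affine span and support function of $G$ are $\operatorname{bd}G$, $\operatorname{aff}G$ and $h_G$. A polytope is *$r$-thick* if it contains a ball of radius $r$ of its affine span. The excess and the Hausdorff distance are
$$e(G,G')=\max_{x\in G}\operatorname{dist}(x,G'),\qquad d_{\mathcal H}(G,G')=e(G,G')\vee e(G',G).$$
$V$ is total variation distance, and $T_L$ is the Chebyshev polynomial of degree $L$. Constants $c,C>0$ may change from line to line. They depend only on the fixed parameters of the model, and never on $m$, $n$ or the true distribution.

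## 2. Main results

### Model description

Fix integers $1\le p\le d$ and $k\ge p+1$, and constants $\alpha\ge0$ and $r,b_0,c_0>0$. Let $\mathcal G$ be the set of $r$-thick $p$-dimensional polytopes in $\Delta^d$ with at most $k$ vertices, all of whose points have coordinates at least $c_0$. A probability measure $P$ on $G\in\mathcal G$ is *$\alpha$-regular* if
$$P(B(x,t))\ge b_0t^{p+\alpha}\qquad\text{for all }x\in\operatorname{bd}G,\ 0<t\le1. \tag{1}$$
For thick polytopes this is the condition of [18]. Let $\mathcal P$ be the class of all such $P$, as $G$ ranges over $\mathcal G$. Each $P\in\mathcal P$ determines its polytope $G_0$, the convex hull of its support.

The vectors $\eta_1,\dots,\eta_m$ are i.i.d. from $P$. Given $\eta_i$, the $n$ words of document $i$ are i.i.d. with law $\eta_i$. We write $\mathcal S$ for the data and $\hat\eta_i$ for the empirical word frequencies of document $i$.

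When $k=p+1$, the polytope is a simplex, and the barycentric coordinates $\beta$ of $\eta$ are the mixing proportions. In this case we also use a margin condition, with $\zeta\in(0,1]$:
$$P\big(\min_j\beta_j\le s\big)\le B_0s^{\zeta}\qquad\text{for all }s>0. \tag{2}$$
A density bounded above and below satisfies (1) and (2) with $\alpha=0$ and $\zeta=1$. Every Dirichlet law, and every finite mixture of Dirichlet laws, satisfies them for some $\alpha$ and $\zeta$.

### The minimax rate

**Theorem 1.** *Let $q=p\wedge(k-p)$, and suppose $r,b_0,c_0$ are below a threshold depending only on $d,k,\alpha$. For all $m,n\ge2$,*
$$\inf_{\hat G}\sup_{P\in\mathcal P}\mathbb E\,d_{\mathcal H}(\hat G,G_0)\asymp\delta_{m,n}:=m^{-1/(q+\alpha)}+\frac{\log^2(m\wedge n)}{\sqrt n\,(n\wedge\log m)^{3/2}}.$$
*The upper bound holds for all $r,b_0,c_0$. If $k=p+1$ and the supremum is restricted by (2), with $\zeta=1$ and $B_0$ large enough, the risk is still at least*
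$$c\big[m^{-1/(1+\alpha)}+n^{-1/2}(n\wedge\log m)^{-3/2}\big].$$

**Remarks.**

1. The second term of $\delta_{m,n}$ has three regimes. It is of order $\sqrt{\log m/n}$ when $m$ is at most polynomial in $n$. It is $\log^2n/(\sqrt n\log^{3/2}m)$ for $n\le m\le e^n$, and $(\log n/n)^2$ for $m\ge e^n$.

2. For each $n$, the proof produces two simplices at distance of order $(\log n/n)^2$ that give the same law of a document. Both have exchangeable, $\alpha$-regular mixing proportions. Thus $n\to\infty$ is necessary for uniform consistency. The identifiability from short documents in [1, 10] depends on the Dirichlet form.

3. The proof also covers unknown $p$, since $r$-thick polytopes of different dimensions are at distance at least $r$. The largest value of $q$ is then $\lfloor k/2\rfloor\wedge d$. So the dimension in the lower bound of [18] is the correct one, and the dimension in its upper bound is not.

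4. For simplices, Lemma 1 below shows that $d_{\mathcal H}$ is equivalent to the largest error in the topics after relabelling. Both theorems then apply to the topics themselves.

### The LDA posterior under misspecification

Let $k=p+1$. The working model has topics $\Theta=(\theta_1,\dots,\theta_k)\in(\Delta^d)^k$ and $\beta\sim\operatorname{Dir}(\gamma)$, for a fixed $\gamma\in(0,\infty)^k$. Write $G=\operatorname{conv}\Theta$. The prior $\Pi$ on $\Theta$ has a density bounded below on compact subsets of the interior, as any Dirichlet prior on the topics does. The data still come from $P\in\mathcal P$. Put $\Lambda=\log(mn)$.

**Theorem 2.** *Let $m,n\to\infty$ with $\log m=o(n)$ and $\log n=o(m)$. The following limits hold in mean, uniformly over the $P\in\mathcal P$ that satisfy the stated conditions.*

*(a) Suppose $\max_j\gamma_j\le1$ and (2) holds. Put $a=p+\alpha-\zeta(p-1)$ and*
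$$\varepsilon_{m,n}=\Lambda^k\big(m^{-\zeta/a}+n^{-\zeta/(2+a-\zeta)}\big).$$
*Then $\Pi(d_{\mathcal H}(G,G_0)\ge C\varepsilon_{m,n}\mid\mathcal S)\to0$. For $\zeta=1$, the rate is $\Lambda^k(m^{-1/(1+\alpha)}+n^{-1/(2+\alpha)})$.*

*(b) Suppose $\max_j\gamma_j>1$ and $\alpha=0$. There is a constant $\varepsilon_0>0$ such that $\Pi(d_{\mathcal H}(G,G_0)\le\varepsilon_0\mid\mathcal S)\to0$.*

*(c) Suppose $\max_j\gamma_j\le1$, $\alpha>0$, and $P(\min_j\beta_j\le s)\le B_0s^{1+\alpha}$ for all $s$. Let $n^\kappa\le m\le n^{\kappa'}$, where $\kappa>(1+\alpha)/(2+\alpha)$. Then $\Pi(d_{\mathcal H}(G,G_0)\le cn^{-1/(2+\alpha)}\mid\mathcal S)\to0$.*

**Remarks.**

1. For densities bounded above and below, (a) and (b) give a dichotomy. If $\max_j\gamma_j\le1$, LDA contracts at rate $m^{-1}+n^{-1/2}$ up to logarithms. By Theorem 1, this is minimax up to logarithms over the class $\alpha=0$, $\zeta=1$. Otherwise LDA is inconsistent for every such density. The common choice $\gamma_j=50/k$ of [12] is on the wrong side when $k<50$.

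2. Part (b) does not contradict the consistency of correctly specified LDA, because a Dirichlet law with some $\gamma_j>1$ is not $0$-regular.

3. Part (c) shows that the exponent of $n$ in (a), for $\zeta=1$, is exact. For $\alpha>0$, LDA is therefore consistent but not minimax.

4. The same statements hold for the maximum likelihood estimator. Part (a) also holds with an independent hyperprior on $\gamma$ supported in a compact subset of $(0,1]^k$, since the proof is uniform over such $\gamma$.

5. Theorem 2 assumes the correct number of affinely independent topics, and (2) excludes mass on the boundary itself. We do not claim that its logarithmic factor is optimal.

## 3. Geometric lemmas

The first lemma finds vertices that every nearby polytope must reproduce.

**Lemma 1.** *Every $G\in\mathcal G$ has vertices $w_0,\dots,w_p$, spanning a simplex of volume at least $c$, with the following property. For every polytope $G'$, each $w_i$ is within $Cd_{\mathcal H}(G,G')$ of a vertex of $G'$.*

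The second shows how much mass a competing polytope must cut off. The number of sets needed to detect this is bounded, which avoids a logarithmic loss in $m$.

**Lemma 2.** *Let $P$ be $\alpha$-regular on $G\in\mathcal G$, and let $0<t\le\varepsilon$ with $t\le2$. There is a family of at most $C$ sets $W\subset G$, depending only on $(G,t,\varepsilon)$, with*
$$P(W)\ge c\,t^{p+\alpha}\varepsilon^{q-p}$$
*and the following property. Let $G'\subset\Delta^d$ be an $(r/2)$-thick $p$-dimensional polytope with at most $k$ vertices, such that $t\le e(G,G')\le2t$ and $d_{\mathcal H}(G,G')\le\varepsilon$. Then some affine function $\ell$ with $\|\nabla\ell\|=1$ satisfies $\ell\le0$ on $G'$ and $\ell\ge ct$ on one of the sets $W$.*

The third is the reason for the threshold $\gamma_j\le1$. Write $\bar\gamma_j=1-\gamma_j$.

**Lemma 3.** *Let $\gamma\in(0,1]^k$. Let $M$ be a nonsingular nonnegative $k\times k$ matrix whose columns sum to one, and let $(\beta_i)_{i\in J}$ be a finite family of positive vectors. There is a permutation $\sigma$ such that*
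$$\sum_{i\in J}\Big[\log|\det M|-\sum_j\bar\gamma_j\log(M\beta_i)_j+\sum_j\bar\gamma_j\log\beta_{i\sigma(j)}\Big]\le|J|\,(\min_j\gamma_j)\log|\det M|.$$

## 4. Inequalities for the LDA likelihood

In this section $k=p+1$, $\gamma$ is arbitrary, and $m,n$ are large and grow as in Theorem 2.

Let $D_\Theta$ be the law of $\sum_j\beta_j\theta_j$ under $\operatorname{Dir}(\gamma)$, and let $\mathrm{KL}$ denote Kullback–Leibler divergence. Put
$$F_i(y)=e^{-n\,\mathrm{KL}(\hat\eta_i,y)},\qquad I_i(\Theta)=\log\int F_i\,dD_\Theta,\qquad \mathcal L(\Theta)=\frac1m\sum_iI_i(\Theta).$$
The log-likelihood is $m\mathcal L(\Theta)$ plus a term free of $\Theta$. Call $\Theta$ *interior* if all its entries are at least $c_0/2$. Call it *near-optimal* if
$$\mathcal L(\Theta)\ge\mathcal L(\Theta^*)-(kd+1)\Lambda/m\qquad\text{for every interior }\Theta^*.$$

**Lemma 4.** *For any data, the posterior probability that $\Theta$ is not near-optimal is at most $C/(mn)$.*

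*Proof.* Let $\Theta^*$ maximize $\mathcal L$ among interior points. Changing its entries by at most $c_0/(4mn)$ multiplies the likelihood by at least $(1-1/(2mn))^{mn}\ge1/2$. This neighborhood has prior mass at least $c(mn)^{-kd}$. The claim follows from Bayes' formula. ∎

Let $\tau=\sqrt{(d+1)\Lambda/n}$, and let $P_m$ be the empirical measure of the $\eta_i$. With probability at least $1-C/m$,
$$\max_i\|\hat\eta_i-\eta_i\|\le\tau,\qquad \tfrac12P(H)-C\tfrac\Lambda m\le P_m(H)\le2P(H)+C\tfrac\Lambda m \tag{3}$$
for all closed half-spaces $H$. The first bound is Hoeffding's inequality. The second is the relative Vapnik–Chervonenkis inequality [7, Theorem 5.1]. We work on this event throughout the analysis of LDA.

Pinsker's inequality and the bound $\mathrm{KL}\le\chi^2$ give
$$F_i(y)\le e^{-n\|y-\hat\eta_i\|^2/2},\qquad F_i(y)\ge e^{-Cn\|y-\hat\eta_i\|^2}, \tag{4}$$
the second when $\min_ly_l\ge c_0/2$. A Dirichlet law gives mass at least $c\tau^C$ to every $\ell_1$-ball of radius $\tau$ centered in the simplex. Hence $D_\Theta(B(x,\tau))\ge e^{-C\Lambda}$ for $x\in G$, and
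$$\begin{aligned}I_i(\Theta)&\le C\Lambda-\tfrac n4\operatorname{dist}(\eta_i,G)^2&&\text{for all }\Theta,\\ I_i(\Theta)&\ge-C\big(\Lambda+n\operatorname{dist}(\eta_i,G)^2\big)&&\text{for interior }\Theta.\end{aligned} \tag{5}$$

**Lemma 5.** *Uniformly over near-optimal $\Theta$, the set $G$ is an $(r/2)$-thick $p$-simplex, $e(G_0,\operatorname{aff}G)\le C\tau$, and $e(G_0,G)=o(1)$.*

*Proof.* Compare $\Theta$ with the true topics $\theta^0_1,\dots,\theta^0_k$. By (5),
$$m^{-1}\sum_i\operatorname{dist}(\eta_i,G)^2\le C\tau^2.$$
Fix $\rho>0$. By (1) and (3), each half-space $\{\beta_j\ge1-\rho\}$ contains a fraction at least $c\rho^{p+\alpha}$ of the $\eta_i$. It therefore contains one of them, $y_j$, with $\operatorname{dist}(y_j,G)\le C(\rho)\tau$. Also $\|y_j-\theta_j^0\|\le2\rho$.

Take one small fixed $\rho$. Then $G$ contains a small perturbation of $G_0$, so it is an $(r/2)$-thick $p$-simplex. Every point of $G_0$ is an affine combination of the $y_j$ with bounded coefficients, so it is within $C\tau$ of $\operatorname{aff}G$. Letting $\rho\to0$ gives the last claim. ∎

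For a $p$-simplex $G=\operatorname{conv}\Theta$, let $b_1,\dots,b_k$ be the barycentric coordinates on $\operatorname{aff}G$. They are $C$-Lipschitz when $G$ is $(r/4)$-thick. The density of $D_\Theta$ on $G$ is
$$f_\Theta(y)=\frac{c_\gamma}{\operatorname{vol}_pG}\prod_jb_j(y)^{\gamma_j-1}.$$

**Lemma 6.** *Let $A=\operatorname{aff}G$ for a near-optimal $\Theta$, and let $z_i$ be the orthogonal projection of $\eta_i$ on $A$. There are a constant $C_2$ and numbers $Z_i$, depending only on $A$ and the data, with the following property. If $\Theta'$ spans an $(r/4)$-thick $p$-simplex in $A\cap\Delta^d$, and the smallest barycentric coordinate $\mu$ of $z_i$ in that simplex is at least $C_2\tau$, then*
$$|I_i(\Theta')-\log Z_i-\log f_{\Theta'}(z_i)|\le C\tau/\mu.$$

*Proof.* Let $Z_i=\int_{A\cap\Delta^d}F_i\,d\operatorname{vol}_p$. By Lemma 5, $\|z_i-\hat\eta_i\|\le C\tau$. So by (4), the ball $B(z_i,\tau)$ contributes at least $e^{-C\Lambda}$ to $Z_i$. Also $f_{\Theta'}(z_i)\ge e^{-C\Lambda}$.

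Outside $B(z_i,K\tau)$, (4) gives $F_i\le e^{-K^2\Lambda/8}$ for large $K$. Choose the constant $K$ so that this region contributes at most $\tau Z_i$ to $Z_i$, and at most $\tau Z_if_{\Theta'}(z_i)$ to $\int F_i\,dD_{\Theta'}$.

If $C_2$ is large compared with $K$, then $A\cap B(z_i,K\tau)$ lies inside the simplex. On this set $|\log f_{\Theta'}-\log f_{\Theta'}(z_i)|\le C\tau/\mu$, and the claim follows. ∎

## 5. Proofs of main theorems

### Proof of Theorem 1: upper bound

*Step 1: $m\le n^\kappa$, for any fixed $\kappa\ge1$.* Here put $\tau=\sqrt{(d+1)\log m/n}$, which is at most $C\delta_{m,n}$ in this range. With probability at least $1-C/m$, we have $\max_i\|\hat\eta_i-\eta_i\|\le\tau$. The complementary event adds at most $C/m$ to the risk.

We use a tournament in the spirit of Birgé [4]. Call $G\in\mathcal G$ *feasible* if every $\hat\eta_i$ is within $\tau$ of $G$. For feasible $G$, put
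$$D(G)=\sup\{d_{\mathcal H}(G,G'):G'\text{ feasible},\ d_{\mathcal H}(G,G')=e(G,G')\}.$$
Let $\hat G$ be a feasible polytope that minimizes $D$ to within $1/m$, or any element of $\mathcal G$ if none is feasible.

On the event above, $G_0$ is feasible. The distance $d_{\mathcal H}(\hat G,G_0)$ equals one of the two excesses, so
$$d_{\mathcal H}(\hat G,G_0)\le D(G_0)\vee D(\hat G)\le D(G_0)+1/m.$$

Let $t=2^{-j}\ge C\tau$ with $j\ge0$. Suppose some feasible $G'$ has $e(G_0,G')=d_{\mathcal H}(G_0,G')\in[t,2t]$. Apply Lemma 2 with $\varepsilon=2t$. One of at most $C$ nonrandom sets, each of mass at least $ct^{q+\alpha}$, is then at distance more than $2\tau$ from $G'$. That set contains no $\eta_i$, which has probability at most $C\exp(-cmt^{q+\alpha})$. Summing over $t$ bounds the risk by $C(\tau+m^{-1/(q+\alpha)})$.

*Step 2: $m>n^\kappa$.* We may assume $n\ge n_0$, since otherwise $\delta_{m,n}\ge c$. With constants $B_1,K$ chosen below, put
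$$L=n\wedge\Big\lfloor\frac{\log m}{4\log B_1}\Big\rfloor,\qquad s=\lfloor n/L\rfloor,\qquad\varepsilon=\frac{K\log^2n}{L^2\sqrt s}.$$
Then $\varepsilon\le C\delta_{m,n}$. Once $B_1$ and $K$ are fixed, choose $\kappa$ and $n_0$ so large that $n^{-2}\le\varepsilon\le1/(8\sqrt s)$.

Fix a unit vector $u\in\mathbb R^{d+1}$. Replace each word $l$ by an independent coin with success probability $\frac12+\frac14u_l$. Given $\eta_i$, the coins of document $i$ are i.i.d. with success probability
$$x_i=\tfrac12+\tfrac14\langle u,\eta_i\rangle\le x^*:=\tfrac12+\tfrac14h_{G_0}(u).$$
Applying (1) at a maximizing vertex gives $P(x_i\ge x^*-\varepsilon)\ge b_0\varepsilon^{p+\alpha}$.

Fix $h\in[\frac14,\frac34]$. Form $L$ disjoint blocks of $s$ coins, and let $Y_{ij}$ indicate that block $j$ has at least $sh$ successes. Given $\eta_i$, the $Y_{ij}$ are i.i.d. with mean $\psi(x_i)$, where $\psi(x)=\Pr(\operatorname{Bin}(s,x)\ge\lceil sh\rceil)$. By Stirling's formula, there is an absolute constant $c_1\in(0,1]$ such that
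$$\psi'(x)=s\Pr\big(\operatorname{Bin}(s-1,x)=\lceil sh\rceil-1\big)\ge c_1\sqrt s\qquad\text{for }|x-h|\le\frac1{8\sqrt s}.$$
Hence $y_0:=\psi(h)\ge c_1/8$ and $\psi(h+\varepsilon)\ge y_0+c_1\sqrt s\,\varepsilon$.

Define
$$Q(y)=1+T_L(2y/y_0-1)=\sum_{j=0}^La_jy^j.$$
This polynomial is nonnegative on $[0,1]$, at most 2 on $[0,y_0]$, and increasing beyond $y_0$. The coefficients of $Q-1$ alternate in sign, so $\sum_j|a_j|\le1+T_L(1+2/y_0)\le B_1^L$ for an absolute constant $B_1$.

Let $U_i$ be the conditional expectation of $\sum_ja_jY_{i1}\cdots Y_{ij}$ given the words. Then $|U_i|\le m^{1/4}$ and $\mathbb EU_i=\mathbb EQ(\psi(x_i))$.

If $x^*\le h$, then $\mathbb EU_i\le2$. If $x^*\ge h+2\varepsilon$, we use $T_L(1+v)\ge\frac12e^{L\sqrt v/2}$ for $0\le v\le1$ to get
$$\mathbb EU_i\ge b_0\varepsilon^{p+\alpha}\,T_L(1+2c_1\sqrt s\,\varepsilon)\ge\tfrac12b_0\,n^{-2(p+\alpha)+\sqrt{c_1K/2}}\ge5$$
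for $K$ large.

Let $u$ range over an $\varepsilon$-net of the sphere, and $h$ over the grid $\frac14+\varepsilon\mathbb Z$ in $[\frac14,\frac34]$. By Hoeffding's inequality, all the averages $\bar U=m^{-1}\sum_iU_i$ differ from their means by less than 1, except with probability $Cn^{2(d+1)}e^{-\sqrt m/2}\le C\varepsilon$.

Let $\hat x(u)$ be the largest grid point with $\bar U>3$, or $\frac14$ if there is none. Outside the exceptional event, $|\hat x(u)-x^*|\le3\varepsilon$. Take any $\hat G\in\mathcal G$ whose support function is within $12\varepsilon$ of $4\hat x(u)-2$ on the net; $G_0$ is one such polytope. Support functions of subsets of $\Delta^d$ are 1-Lipschitz, so $d_{\mathcal H}(\hat G,G_0)\le26\varepsilon$. ∎

### Proof of Theorem 1: lower bounds

By Le Cam's two-point inequality, the risk is at least $d_{\mathcal H}(G_0,G_1)/8$ whenever two elements of $\mathcal P$, with polytopes $G_0$ and $G_1$, give data laws within $1/2$ in total variation.

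Fix a regular $p$-simplex $\Gamma$ whose centroid $z$ is the center of $\Delta^d$. Take it small enough that its dilation by 2 about $z$ has coordinates at least $1/(2d+2)$, and that $\sum_l(\xi_l-z_l)^2/\xi_l\le1$ for all $\xi\in\Gamma$.

*Step 1: the term in $m$.* This is a truncation of the kind used in [18]. Let $\beta_0,\dots,\beta_p$ be barycentric coordinates on $G_0=\Gamma$. For $\varepsilon\le1/2$, let
$$G_1=\{\beta_1+\dots+\beta_q\ge\varepsilon(\beta_0+\beta_1+\dots+\beta_q)\}\cap\Gamma.$$
One vertex of $\Gamma$ has been replaced by $q$ points on adjacent edges. So $G_1$ has $p+q\le k$ vertices, it is uniformly thick, and $d_{\mathcal H}(G_0,G_1)\ge c\varepsilon$.

Let $P_j$ have density proportional to $\operatorname{dist}(x,\operatorname{bd}\Gamma)^\alpha$ on $G_j$. For $x\in G_j$ and $t\le1$, the set $G_j\cap B(x,t)$ contains a $p$-ball of radius $ct$ at distance at least $ct$ from $\operatorname{bd}\Gamma$. So both laws satisfy (1). When $k=p+1$ they also satisfy (2) with $\zeta=1$, since their densities are bounded.

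The set $G_0\setminus G_1$ lies in $\{\beta_1+\dots+\beta_q\le\varepsilon\}$, so $V(P_0,P_1)\le C\varepsilon^{q+\alpha}$. Take $\varepsilon=cm^{-1/(q+\alpha)}$.

*Step 2: the term in $n$.* Let $\rho$ be either $\log(m\wedge n)$ or $1$, and put
$$L=n\wedge\lceil\log_2(2m)\rceil,\qquad w=\tfrac14\sqrt{L/n},\qquad\delta=2^{-8}w\rho^2/L^2.$$
Note that $\rho\le L$. Let $\nu$ and $\lambda$ be the measures with densities
$$(1+\alpha)(1-R)^\alpha\ \text{ on }[0,1],\qquad(1+\alpha)(1+\delta-R)^\alpha\ \text{ on }[1,1+\delta].$$
Their masses are $1$ and $\delta^{1+\alpha}$.

For a polynomial $f$ of degree at most $L$, the extremal property of Chebyshev polynomials gives
$$\Big|\int f\,d\lambda\Big|\le\delta\,T_L(1+8\delta/w)\sup_{[1-w,1-\delta]}|f|\le\delta e^{\rho/4}\sup_{[1-w,1-\delta]}|f|.$$
Here we used $T_L(1+v)\le e^{L\sqrt{2v}}$. By the Hahn–Banach and Riesz theorems, some signed measure $\chi$ on $[1-w,1-\delta]$ has the same moments of orders $0,\dots,L$ as $\lambda$, and has norm $\|\chi\|\le\delta e^{\rho/4}$. This norm is at most 1 for both choices of $\rho$, because $\delta\le2^{-10}\sqrt{\rho/n}$.

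Define probability measures
$$\nu_0=\frac{\nu+\chi_+}{1+\|\chi_+\|},\qquad\nu_1=\frac{\nu+\lambda+\chi_-}{1+\|\chi_+\|}.$$
Their right endpoints are $R_0=1$ and $R_1=1+\delta$, and $\nu_j([R_j-t,R_j])\ge ct^{1+\alpha}$ for $t\le1$.

Let $P_j$ be the law of $\eta=z+R(\xi-z)$, where $R\sim\nu_j$ and $\xi$ is independent and uniform on $\operatorname{bd}\Gamma$. Its polytope $G_j$ is the dilation of $\Gamma$ by $R_j$, so $d_{\mathcal H}(G_0,G_1)\ge c\delta$. A ball of radius $t$ about a boundary point of $G_j$ has mass at least $ct^{p-1}\cdot t^{1+\alpha}$, so (1) holds.

When $\rho=1$, the measure $\chi$ has norm at most $2\delta$ and stays at distance at least $\delta$ from both endpoints. Then $\nu_j([R_j-t,R_j])\le Ct$, and (2) holds with $\zeta=1$.

It remains to compare the data laws. Fix $\xi$ and let $g(l)=(\xi_l-z_l)/\xi_l$. Under $\xi$, the variable $g$ has mean zero and variance at most one. Given $R$, a document has density
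$$\prod_{i=1}^n\big(1+(R-1)g(X_i)\big)=\sum_{j=0}^n(R-1)^jE_j$$
with respect to $\xi^{\otimes n}$. Here $E_j$ is the $j$th elementary symmetric polynomial in $g(X_1),\dots,g(X_n)$. The $E_j$ are orthogonal, with $\mathbb EE_j^2\le\binom nj$.

The integral $\int(R-1)^j\,d(\nu_1-\nu_0)$ vanishes for $j\le L$, and its absolute value is at most $2w^j$ otherwise. For $j>L$ we have $\binom njw^{2j}\le(e/16)^j\le4^{-j}$. So the two laws of a document are at total variation distance at most
$$\Big(\sum_{L<j\le n}\binom njw^{2j}\Big)^{1/2}\le2^{-L}\,\mathbb 1\{L<n\}\le\frac1{2m}.$$
Averaging over $\xi$ preserves this bound, so the laws of $m$ documents are within $1/2$. Finally, $\delta\asymp\rho^2n^{-1/2}(n\wedge\log m)^{-3/2}$. The two choices of $\rho$ give the two asserted bounds. ∎

### Proof of Theorem 2

By Lemma 4, it suffices to locate the near-optimal $\Theta$ on the event (3). Let $\beta_i$ be the true proportions of document $i$, and put $\mu_i=\min_j\beta_{ij}$.

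**Part (a).** Let $\Theta$ be near-optimal. Put $A=\operatorname{aff}G$, $t_0=e(G_0,G)$ and $\varepsilon=d_{\mathcal H}(G,G_0)$. Let $\pi$ be the orthogonal projection on $A$, and let $G_A=\pi G_0$. By Lemma 5, $t_0=o(1)$, and $\pi$ moves points of $G_0$ by at most $C\tau$.

*Step 1: an enclosing simplex.* Put $t=C(t_0+\tau)$, with $C\ge1$ so large that
$$G^+=\{y\in A:b_j(y)\ge-t\text{ for all }j\}$$
contains $G_A$. The simplex $G^+$ has volume $(1+kt)^p\operatorname{vol}_pG$, and $d_{\mathcal H}(G^+,G)\le Ct$.

Let the $l$th column of $M$ be the barycentric coordinates of $\pi\theta_l^0$ in $G^+$. Then $M$ is nonnegative, its columns sum to one, and
$$b_j(z_i)=(1+kt)(M\beta_i)_j-t,\qquad|\det M|=\frac{\operatorname{vol}_pG_A}{\operatorname{vol}_pG^+}\ge c. \tag{6}$$
The determinant is at most the product of the row sums in absolute value, and each row sum is at most $k$. So every row sum is at least $c$, and $(M\beta_i)_j\ge c\mu_i$.

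Put $v=-\log|\det M|\ge0$. Hadamard's inequality gives $|\det M|\le\prod_l(\max_jM_{jl})^{1/2}$, so every column has an entry at least $1-2v$. Each vertex of $G_A$ is therefore within $Cv$ of a vertex of $G^+$, and these vertices are distinct when $v$ is small. Consequently
$$\varepsilon\le C(v+t), \tag{7}$$
which is trivial when $v$ is not small.

*Step 2: comparison with the truth.* Let $J=\{i:\mu_i\ge C_3t\}$, with $C_3$ large. For $i\in J$, (6) gives $b_j(z_i)\ge c\mu_i\ge C_2\tau$ for all $j$. It also gives
$$\log f_\Theta(z_i)\le\log\frac{c_\gamma}{\operatorname{vol}_pG_A}+\log|\det M|-\sum_j\bar\gamma_j\log(M\beta_i)_j+\frac{Ct}{\mu_i}.$$
Take $\sigma$ from Lemma 3, and let $\Theta^*=(\pi\theta^0_{\sigma(1)},\dots,\pi\theta^0_{\sigma(k)})$. This is an interior point, and
$$\log f_{\Theta^*}(z_i)=\log\frac{c_\gamma}{\operatorname{vol}_pG_A}-\sum_j\bar\gamma_j\log\beta_{i\sigma(j)}.$$
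Apply Lemma 6 to $\Theta$ and to $\Theta^*$. The terms $Z_i$ cancel, and Lemma 3 yields
$$\sum_{i\in J}[I_i(\Theta)-I_i(\Theta^*)]\le-c|J|v+C\sum_{i\in J}\frac t{\mu_i}.$$
For $i\notin J$, (5) gives
$$I_i(\Theta)-I_i(\Theta^*)\le C\Lambda-\tfrac n4\operatorname{dist}(\eta_i,G)^2.$$

By (2) and (3), the fraction of documents with $\mu_i\le s$ is at most $C(s^\zeta+\Lambda/m)$. In particular $|J|\ge m/2$. Summing over the at most $C\Lambda$ dyadic scales between $t$ and $1$ gives
$$\frac1m\sum_{i\in J}\frac t{\mu_i}\le C\Big(\Lambda t^\zeta+\frac\Lambda m\Big).$$
Combining these bounds with near-optimality and (7), we obtain
$$\varepsilon+\frac nm\sum_{i\notin J}\operatorname{dist}(\eta_i,G)^2\le C\Lambda\Big(t^\zeta+\frac\Lambda m\Big). \tag{8}$$

*Step 3: bounding $t_0$.* Let $C_4$ be large. If $t_0\le C_4(\tau+(\Lambda/m)^{1/\zeta})$, then (8) gives $\varepsilon\le C\Lambda(\tau^\zeta+\Lambda/m)$. This is at most $C\varepsilon_{m,n}$, because $a\ge1$ and $k\ge2$.

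Otherwise the right side of (8) is at most $C\Lambda t_0^\zeta$. Lemma 2, with $q=1$, provides a half-space $H$ at distance at least $ct_0$ from $G$ with
$$P(H)\ge ct_0^{p+\alpha}\varepsilon^{1-p}\ge ct_0^a\Lambda^{1-p}.$$
If $P(H)\le C\Lambda/m$, then $t_0^a\le C\Lambda^p/m$.

If not, (3) gives $P_m(H)\ge P(H)/4$. Documents in $H$ are outside $J$, since $\operatorname{dist}(\eta_i,G)\le C\tau$ for $i\in J$. So (8) gives $nt_0^{2+a}\Lambda^{1-p}\le C\Lambda t_0^\zeta$, that is, $t_0^{2+a-\zeta}\le C\Lambda^p/n$.

In both cases $\varepsilon\le C\Lambda t_0^\zeta\le C\varepsilon_{m,n}$.

**Part (b).** Say $\gamma_1>1$. Let $u$ be a small constant, let $\varepsilon_0$ be much smaller than $u$, and suppose $d_{\mathcal H}(G,G_0)\le\varepsilon_0$. By Lemma 1, we may label the true topics so that $\|\theta_j-\theta_j^0\|\le C\varepsilon_0$ for all $j$.

Let $\Theta^*$ be the dilation of $\Theta$ by $1+u$ about $\theta_1$. Both $\Theta$ and $\Theta^*$ are interior. On $G$,
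$$\frac{f_{\Theta^*}}{f_\Theta}=(1+u)^{1-\sum_j\gamma_j}\Big(1+\frac u{b_1}\Big)^{\gamma_1-1}.$$
By (5), $\int F_i\,dD_\Theta\ge e^{-Cn\varepsilon_0^2}$ for large $m,n$. By (4), a fraction $1-o(1)$ of this integral comes from $B(\eta_i,K\varepsilon_0)$, for a constant $K$ that does not depend on $\varepsilon_0$. On the part of $G$ in this ball, $b_1\le\beta_{i1}+u$ if $\varepsilon_0/u$ is small enough. Hence
$$\mathcal L(\Theta^*)-\mathcal L(\Theta)\ge\frac{\gamma_1-1}m\sum_i\log\Big(1+\frac u{\beta_{i1}+u}\Big)-u\sum_j\gamma_j-o(1).$$

A facet of $G_0$ contains the centers of at least $cs^{1-p}$ disjoint balls of radius $cs$. So (1), with $\alpha=0$, gives $P(\beta_j\le s)\ge cs$ for every $j$ and $s\le1$. By Hoeffding's inequality, with probability tending to one and for every labelling, the average of the logarithms above is at least
$$c\int_0^1\log\Big(1+\frac u{x+u}\Big)dx-o(1)\ge cu\log(1/u)-o(1).$$
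For small $u$, the difference $\mathcal L(\Theta^*)-\mathcal L(\Theta)$ thus exceeds a positive constant. So $\Theta$ is not near-optimal.

**Part (c).** Let $u=c_*n^{-1/(2+\alpha)}$, with $c_*$ small. The assumptions give $\tau=o(u)$, $\Lambda=o(nu^2)$ and $\Lambda/m=o(u^{1+\alpha})$.

Suppose $\Theta$ is near-optimal and $d_{\mathcal H}(G,G_0)\le u$. After relabelling the true topics by Lemma 1, we have $|b_j(z_i)-\beta_{ij}|\le Cu$.

Put $\bar\gamma_+=\sum_j\bar\gamma_j$ and $\omega_j=\bar\gamma_j/\bar\gamma_+$, or $\omega_j=1/k$ if $\bar\gamma_+=0$. Let $\Theta^*$ be the contraction of $\Theta$ by $1-u$ about the point with barycentric coordinates $\omega$. The new coordinates are $(b_j-u\omega_j)/(1-u)$. Wherever they are positive,
$$\log\frac{f_{\Theta^*}}{f_\Theta}=(\bar\gamma_+-p)\log(1-u)-\sum_j\bar\gamma_j\log\Big(1-\frac{u\omega_j}{b_j}\Big)\ge pu-Cu^2\ge\frac u2.$$
Here we used $\sum_j\bar\gamma_j\omega_j/b_j\ge\bar\gamma_+$, which follows from the Cauchy–Schwarz inequality.

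For documents with $\mu_i\ge Cu$, Lemma 6 now gives
$$I_i(\Theta^*)-I_i(\Theta)\ge u/2-C\tau/\mu_i.$$
By (3), the fraction of documents with $\mu_i\le s$ is at most $Cs^{1+\alpha}$ for $s\ge u$. So the terms $\tau/\mu_i$ contribute $O(\tau)=o(u)$ to the average.

The other documents form a fraction at most $Cu^{1+\alpha}$, and by (5) each loses at most $Cnu^2$. Together they cost at most $Cnu^{3+\alpha}=Cc_*^{2+\alpha}u$.

For small $c_*$, we conclude that $\mathcal L(\Theta^*)-\mathcal L(\Theta)\ge u/8$. Since $\Theta^*$ is interior and $\Lambda/m=o(u)$, this contradicts near-optimality. ∎

## Appendix: Proofs of geometric lemmas

**Proof of Lemma 1.** Consider unit vectors $u$ parallel to $\operatorname{aff}G$. Call $u$ *good* if $|\langle u,x-y\rangle|\ge\kappa\|x-y\|$ for all vertices $x,y$ of $G$. The other vectors lie in at most $k^2$ bands of width $2\kappa$. So for a small constant $\kappa$, every $u$ is within $r/8$ of a good vector.

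For good $u$, let $w=w(u)$ be the vertex maximizing $\langle u,\cdot\rangle$. Then $\langle u,w-x\rangle\ge\kappa\|w-x\|$ for all vertices $x$, and by convexity for all $x\in G$.

Put $\varepsilon=d_{\mathcal H}(G,G')$. Let $w'$ be a vertex of $G'$ maximizing $\langle u,\cdot\rangle$, and let $x\in G$ be within $\varepsilon$ of $w'$. Then $\langle u,w-x\rangle\le2\varepsilon$, so $\|w-w'\|\le(1+2/\kappa)\varepsilon$.

Finally, let $z$ be the center of an inscribed ball of $G$ of radius $r$. For any $u$ and a good $u'$ within $r/8$ of it, $\langle u,w(u')-z\rangle\ge r-r/4$. The convex hull of the vertices $w(u')$ therefore contains a $p$-ball of radius $r/2$. It is a union of at most $2^k$ simplices spanned by these vertices, and one of them has volume at least $c$. ∎

**Proof of Lemma 2.** Let $v$ be a vertex of $G$ with $\operatorname{dist}(v,G')=e(G,G')$. Let $z$ be the center of an inscribed ball of $G$ of radius $r$, and let $\varepsilon_1$ be a small constant.

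Suppose first that $q=p$ or $\varepsilon\ge\varepsilon_1$. Take $W=G\cap B(v,t/2)$, and let $\ell$ support $G'$ at the point nearest to $v$. Then $\ell\ge t/2$ on $W$, and (1) gives the mass bound.

From now on, $q=k-p<p$ and $\varepsilon<\varepsilon_1$. Let $v'$ be the projection of $v$ on $\operatorname{aff}G'$.

*Case 1: $\|v-v'\|\ge t/2$.* Let $\ell$ vanish on $\operatorname{aff}G'$ and have gradient along $v-v'$. Then $|\ell|\le2t$ on $G$, so the gradient of $\ell$ along $\operatorname{aff}G$ has norm at most $2t/r$. Hence $\ell\ge t/4$ on $W=G\cap B(v,r/8)$. This set has mass at least $c$, which suffices.

*Case 2: $\operatorname{dist}(v',G')\ge t/2$.* Write $G'$ as the subset of its affine span on which the facet functions $\ell_j$ are nonpositive. Take each $\ell_j$ to have a unit gradient parallel to that span. Let $s=\max_j\ell_j(v')$, attained by $\ell$.

At the center $z'$ of the inscribed ball of $G'$, every $\ell_j$ is at most $-r/2$. So $v'+\frac{s}{s+r/2}(z'-v')$ belongs to $G'$. It follows that $t/2\le4s/r$, and so
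$$\ell(v)=s\ge c_1t,\qquad c_1=r/8.$$

The facet $\{\ell=0\}$ contains at least $p$ vertices of $G'$, so at most $k-p=q$ vertices lie off it. For small $\varepsilon_1$, the points $w_0,\dots,w_p$ of Lemma 1 are within $C\varepsilon$ of distinct vertices of $G'$. Thus $\ell\ge-C\varepsilon$ on some subset $I$ of $p-q+1$ of these points.

Put $\lambda=c_2t/\varepsilon$, with $c_2$ small, and
$$S=(1-\lambda)v+\lambda\operatorname{conv}I\subset G.$$
Then $\ell\ge c_1t/4$ on $S$. The set $S$ is a $(p-q)$-simplex of volume at least $c\lambda^{p-q}$. For any constant $K$, a maximal $Kt$-separated subset of $S$ therefore has at least $c(K)\varepsilon^{q-p}$ points.

We move these points to the boundary, where (1) applies. Some point of $G$ is within $\varepsilon$ of $z'$, and there $\ell\le-r/4$. Since $\ell(v)>0$, the gradient of $\ell$ along $\operatorname{aff}G$ has norm at least $r/8$. As $\ell\le2t$ on $G$, we get
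$$\ell(z)\le2t-r^2/8\le-r^2/16.$$
For $x\in S$, let $\bar x=x+s'(x-z)$, with $s'\ge0$, be its radial projection on $\operatorname{bd}G$. Then
$$2t\ge\ell(\bar x)\ge\ell(x)+s'r^2/16.$$
So $\ell(\bar x)\ge c_1t/4$ and $\|\bar x-x\|\le64t/r^2$.

Take $K=1+128/r^2$. The projections of the separated points are then $t$-separated. Let $W$ be the part of $G$ covered by the disjoint balls $B(\bar x,c_1t/8)$. Then $\ell\ge c_1t/8$ on $W$, and (1) gives $P(W)\ge c\varepsilon^{q-p}t^{p+\alpha}$.

In every case, given $(G,t,\varepsilon)$, the set $W$ depends on $G'$ only through the case, the vertex $v$ and the set $I$. So there are at most $C$ such sets. ∎

**Proof of Lemma 3.** Let $x_l$ be the geometric mean of $(\beta_{il})_{i\in J}$. The function $y\mapsto\log\sum_lM_{jl}e^{y_l}$ is convex, so
$$\frac1{|J|}\sum_{i\in J}\log(M\beta_i)_j\ge\log(Mx)_j.$$
Number the rows so that $\bar\gamma_1\ge\dots\ge\bar\gamma_k$, and choose $\sigma$ so that $x_{\sigma(1)}\le\dots\le x_{\sigma(k)}$.

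Let $S=\{1,\dots,s\}$. Expand the product below and keep only the terms with distinct column indices. With $\operatorname{per}$ denoting the permanent,
$$\prod_{j\in S}(Mx)_j\ge\sum_{|T|=s}\operatorname{per}(M_{S,T})\prod_{l\in T}x_l\ge\Big(\prod_{j\in S}x_{\sigma(j)}\Big)\sum_{|T|=s}|\det M_{S,T}|\ge|\det M|\prod_{j\in S}x_{\sigma(j)}.$$
The last step is Laplace's expansion along the rows $S$. It uses the fact that every minor of $M$ has absolute value at most one, by Hadamard's inequality.

Take logarithms, multiply by $\bar\gamma_s-\bar\gamma_{s+1}\ge0$ with $\bar\gamma_{k+1}=0$, and sum over $s$. This gives
$$\sum_j\bar\gamma_j\log(Mx)_j\ge\bar\gamma_1\log|\det M|+\sum_j\bar\gamma_j\log x_{\sigma(j)}.$$
Since $1-\bar\gamma_1=\min_j\gamma_j$, the lemma follows. ∎
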